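\documentclass[10pt,letterpaper,reqno]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\m}{\mathcal}
\newcommand{\f}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\Zee}{\mathbb{Z}}
\newcommand{\Ree}{\mathbb{R}}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\Tee}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\half}{\tfrac12}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\title{Heterotic String Data and Characters\\ for Arbitrary Gauge Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

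\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the moduli space of classical heterotic vacua on a torus of any dimension, for every compact gauge group, every positive level and every topological type of bundle. Over the two-torus, we prove that its ring of homogeneous holomorphic functions has a basis of characters of twisted loop groups, and that the span of these characters is modular invariant.
\end{abstract}

\section{Introduction}
\label{intro}
A toroidal compactification of the heterotic string starts from:
\begin{enumerate}
\item a torus $X=\Ree^d/\Zee^d$, with its periodic spin structure, and
\item a compact Lie group $G$, possibly disconnected, with a level $\lambda\in H^4(BG;\Zee)$.
\end{enumerate}
A classical vacuum is a triplet $(g,A,B)$ formed by:
\begin{enumerate}
\item a flat metric $g$ on $X$,
\item a flat connection $A$ on some principal $G$-bundle over $X$,
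\item a B-field $B$ with zero field strength.
\end{enumerate}
Anomaly cancellation makes $B$ a trivialization of the Chern--Simons cocycle of $A$ \cite{freed1}. We write $\m M^d_{G,\lambda}$ for the space of vacua modulo bundle isomorphisms covering orientation preserving diffeomorphisms. The level is assumed \emph{positive}, meaning that it induces a positive definite form on the Lie algebra. The ten-dimensional theories have the groups
$$G_1=(E_8\times E_8)\rtimes\Zee_2,\qquad G_2={\rm Spin}(32)/\Zee_2 .$$

Clingher \cite{cl} treated these two groups for $d=2$ and the trivial bundle. He showed that the vacua form a holomorphic $\Cee^*$-fibration over the moduli of elliptic curves with flat bundles, and identified it with the fibration attached to the level one Kac--Moody character $\Theta_\Lambda/\eta^{16}$. Clingher and Morgan \cite{cm} then identified these two spaces with the parabolic quotients at the two one-dimensional cusps of the Narain space.

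Other cases have been studied since. The corresponding fibration was computed for tori $G$ by Rezk \cite{rezk}, and for finite groups in \cite{bcmnp}, following \cite{fq}. The Looijenga line bundle of \cite{bt} lives on the component of the trivial connection, and \cite{dh} concerns simply connected groups. The remaining components have holonomy that does not lie in a torus \cite{bfm}. For $G_1$ and $G_2$, their lattices of charges were found case by case in the physics literature \cite{lsmt} \cite{witten} \cite{mikh} \cite{triples}.

In this paper we remove the restrictions on the group, the level, the bundle and the dimension. If $I$ is a primitive isotropic sublattice of a lattice $N$, let $\Gamma_I$ be the group of isometries of $N$ that preserve $I$ and its orientation. Section \ref{data} proves:

\begin{teo}
\label{th1}
Let $G$ be a compact Lie group, $\lambda$ a positive level and $d\geq 1$. Then $\m M^d_{G,\lambda}$ has finitely many connected components. Each one determines an even lattice $N$ of signature $(d+r,d)$, a primitive isotropic sublattice $I$ of rank $d$ and a subgroup $\Gamma\subset\Gamma_I$ of finite index, and is homeomorphic to
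$$\Gamma\,\backslash\, O(d+r,d)\,/\,O(d+r)\times O(d).$$
Here $r$ is the rank of the centralizer of the holonomy.
\end{teo}

\noindent The lattice and the group are given by explicit formulas in terms of one vacuum.

Now take $d=2$. Let $\m M_{E,G}$ be the moduli space of elliptic curves with a flat $G$-bundle of any type, and let $\m M_\tau$ be the space of vacua on the marked curve $\Cee/(\Zee+\tau\Zee)$. The gauge group of a $G$-bundle $P$ over the circle is a twisted loop group $\m G_P$. There is one for each conjugacy class in $\pi_0G$. The characters of these groups define functions on $\m M_\tau$, and our main result, proved in section \ref{proof}, is that they account for all functions of positive degree.

\begin{teo}
\label{th2}
For every compact Lie group $G$ and positive level $\lambda$, the space $\m M^2_{G,\lambda}$ is a complex space with orbifold singularities and a holomorphic $\Cee^*$-fibration over $\m M_{E,G}$. Let $\m S^k_\tau$ be the space of holomorphic functions on $\m M_\tau$ that have degree $k\geq 1$ along the fibers.
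\begin{enumerate}
\item For every $\tau$, the characters of the irreducible positive energy representations of level $k\lambda$ of the groups $\m G_P$ form a basis of $\m S^k_\tau$.
\item As $\tau$ varies, their span with constant coefficients is stable under $\SL(2,\Zee)$.
\item Each component of $\m M_\tau$ is the complement of the vertex in the affine cone whose coordinate ring is spanned by the constants and the restrictions of these characters, for all $k\geq1$.
\end{enumerate}
\end{teo}

For simply connected $G$, the description of the characters as theta functions and their modularity are due to Looijenga \cite{loo} and Kac and Peterson \cite{kp}. The closest result beyond that case is Wendt's \cite{wendt}. For connected simple groups, he realizes the characters on the other components of the loop group as theta functions and computes them with a heat equation, following \cite{ek}; see also \cite{fss}. We borrow that use of the heat equation. We also rely on the classification of representations of twisted loop groups by Freed, Hopkins and Teleman \cite{fht}. Modularity of twisted traces for finite groups of automorphisms of vertex algebras is the subject of \cite{dlm}.

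For the two heterotic groups we can make everything explicit. Below, $U$ is the hyperbolic plane, $L(2)$ is the lattice $L$ with its form doubled, and $\Theta_L(\tau,z)=\sum_{\ell\in L}e^{\pi i\tau(\ell,\ell)+2\pi i(\ell,z)}$.

\begin{teo}
\label{th3}
At the standard level, $\m M^2_{G_1,\lambda}$ and $\m M^2_{G_2,\lambda}$ have two components each, of complex dimensions $18$ and $10$. In all four cases $\Gamma=\Gamma_I$, and the remaining data are:
$$
\begin{array}{c|c|c|c}
\text{bundle} & N & I^\perp/I & \text{level one character}\\ \hline
G_1,\ \text{trivial} & U^2\oplus E_8^2 & E_8^2 & \Theta_{E_8^2}(\tau,z)/\eta(\tau)^{16}\\
G_2,\ \text{trivial} & U^2\oplus E_8^2 & D_{16}^+ & \Theta_{D_{16}^+}(\tau,z)/\eta(\tau)^{16}\\
G_1,\ \text{non-trivial} & U\oplus U(2)\oplus E_8(2) & E_8(2) & \Theta_{E_8}(2\tau,2z)/\eta(2\tau)^{8}\\
G_2,\ \text{non-trivial} & U\oplus U(2)\oplus E_8(2) & D_8^*(2) & 0
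\end{array}
$$
Every primitive isotropic plane in these two lattices is equivalent to exactly one of the four planes $I$. On the last component, all characters of odd level vanish.
\end{teo}

\noindent The first two rows are the results of \cite{cl} \cite{cm}. That the last two rows share a lattice agrees with the predictions of \cite{lsmt} \cite{witten} \cite{mikh}. The last row shows that the level one character alone cannot describe the fibration on all bundles.

We do not list the components for $d\geq3$. Theorem \ref{th1} reduces that problem to the classification of commuting $d$-tuples in $G$ with vanishing Chern--Simons invariants.

\section{The B-field as a Chern--Simons Trivialization}
\label{bfield}
Put $\Tee=\Ree/\Zee$ and $\e(t)=e^{2\pi it}$. The level has Chern--Weil form $\half\ip{F\wedge F}$, where $\ip{\cdot,\cdot}$ is a positive definite invariant form on the Lie algebra $\f g$. Our sign convention is that the connection $A+\alpha$ has covariant derivative $\nabla_A-\alpha$.

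\subsection{Chern--Simons Circles.}
We use classical Chern--Simons theory for compact groups, as constructed in \cite{freed2}. It assigns a $\Tee$-torsor $\CS(\Sigma,A)$ to a connection on a closed oriented surface, and an element $\cs(Y,A)\in\CS(\partial Y,A)$ to a connection on a compact oriented $3$-manifold. These are natural for isomorphisms, additive under disjoint union and gluing, odd under reversal of orientation, and smooth in families. If $Y$ bounds a $4$-manifold $Y'$ over which $A$ extends, then
\begin{equation}
\label{stokes}
\cs(Y,A)=\pm\half\int_{Y'}\ip{F\wedge F}.
\end{equation}
A path of connections on $\Sigma$ is a connection on a cylinder, so it transports one circle to another. By (\ref{stokes}), this transport has constant curvature $\pm\int_\Sigma\ip{\alpha\wedge\alpha'}$. Replacing all torsors by their negatives changes the sign but not the moduli space. We fix the sign in (\ref{comp}) below.

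\subsection{Definition of the B-Field.}
\begin{dfn}
A B-field for a flat connection $A$ on a manifold $X$ assigns to each map $f\colon\Sigma\to X$ an element $B(f)\in\CS(\Sigma,f^*A)$. It is required to be additive under disjoint union and to satisfy $B(f|_{\partial Y})=\cs(Y,f^*A)$ for all $f\colon Y\to X$.
\end{dfn}

\noindent Oriented bordism equals homology in degrees at most $3$. Hence B-fields exist exactly when $\cs(Y,f^*A)=0$ for all closed $Y$, and they then form a torsor over $H^2(X;\Tee)$. The same holds for gauge classes of differential cochains with zero field strength that trivialize the Chern--Simons cocycle. Taking holonomy, as in \cite[\S2]{cl}, therefore identifies the two notions. On a point or a circle there is exactly one B-field. On a two-torus the B-fields are the points of $\CS(X,A)$.

Let $\Pi=\Zee^d$ and $X=\Pi_\Ree/\Pi$. Every flat metric on $X$ is isotopic to a constant one, and isometries between constant metrics are affine. The spin connection of a constant metric, with the action of the affine maps, is pulled back from a point. So the gravitational Chern--Simons term has an invariant trivialization and can be omitted. Translations, lifted by parallel transport, preserve $B$; this is the defining property of $B$ applied to cylinders.

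Framing the bundle at the origin, we identify flat connections with homomorphisms $\rho\colon\Pi\to G$. Let $\m X$ be the set of pairs $x=(\rho,B)$. A B-field is determined by its values on the coordinate two-tori, and these lie in Chern--Simons circle bundles. This makes $\m X$ a compact Hausdorff space. With ${\rm Met}$ the space of constant metrics,
$$\m M^d_{G,\lambda}=(\SL(\Pi)\times G)\,\backslash\,({\rm Met}\times\m X).$$
The action is proper, so the quotient is locally compact and Hausdorff.

Let $Z(\rho)$ be the centralizer of $\rho$. An element of $Z(\rho)$ changes $B(f)$ by the invariant of a flat connection on $\Sigma\times S^1$. By (\ref{stokes}) this invariant is locally constant. Thus \emph{the identity component of $Z(\rho)$ fixes every B-field}.

\subsection{Transport of B-Fields.}
Let $S\subset Z(\rho)$ be a torus with Lie algebra $\f s$. An element $a\in\Hom(\Pi,\f s)$ is a parallel one-form, and $A+a$ is flat with holonomy $\rho_a(\pi)=\rho(\pi)\exp a(\pi)$. Write $t_a$ for transport along the segment from $A$ to $A+a$. The connection on $[0,1]\times X$ has $\ip{F\wedge F}=0$, so $t_a$ takes B-fields to B-fields. The curvature formula gives
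\begin{equation}
\label{comp}
t_v\,t_a=t_{a+v}+\half\ip{v\wedge a},\qquad
\ip{v\wedge a}(\pi,\pi')=\ip{v\pi,a\pi'}-\ip{v\pi',a\pi}.
\end{equation}
For a real alternating form $b$ on $\Pi$, set
$$E_{a,b}(\rho,B)=(\rho_a,\ t_aB+b).$$
This is an action of the Heisenberg group $\m U$ with the law $E_{v,c}E_{a,b}=E_{a+v,\,b+c+\frac12\ip{v\wedge a}}$.

\section{The String Data and the Narain Lattice}
\label{data}
\subsection{Flat Connections.}
From now on $S$ is a maximal torus of $Z(\rho)$ and $r=\dim S$. The following facts go back to \cite{bfm}.

\begin{lem}
\label{flat}
The torus $S$ is maximal in every $Z(\rho_a)$, and $\Pi_0=\rho^{-1}(S)$ has finite index in $\Pi$. The space $\Hom(\Pi,G)/G$ has finitely many components, and the component of $\rho$ consists of the classes of the $\rho_a$.
\end{lem}
\begin{proof}
A torus containing $S$ commutes with $\rho_a$ exactly when it commutes with $\rho$. This proves the first claim. The identity component of the closure of $\rho(\Pi)$ is central in $Z(\rho)$, so it lies in $S$. This proves the second.

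The sets $C_\rho=\{[\rho_a]\}$ are compact and connected. Since maximal tori are conjugate, any two of them are equal or disjoint. The action of $G$ on $G^d$ has finitely many orbit types, so there are finitely many groups $Z(\rho)$ up to conjugacy. The map $\rho$ takes values in the center $C$ of $Z(\rho)$, and $C^0\subset S$. So $C_\rho$ is determined by $Z(\rho)$ and the induced map $\Pi\to\pi_0C$. Hence the sets $C_\rho$ are finite in number, and they are the components.
\end{proof}

\subsection{The Lattice of a Vacuum.}
Fix $x=(\rho,B)$ and $S$. Let $\Lambda_S\subset\f s$ be the kernel of $\exp$, and put
$$Q=\{(w,\xi)\in\Pi\times\f s\ |\ \rho(w)=\exp\xi\}.$$
This is an extension of $\Pi_0$ by $\Lambda_S$, hence a lattice in $\Pi_\Ree\oplus\f s$. Let $e_1,e_2$ be the basis of $\Zee^2$, with dual one-forms $e^1,e^2$. Let $f_{w,\pi}\colon\Ree^2/\Zee^2\to X$ be the linear map with $e_1\mapsto w$ and $e_2\mapsto\pi$. For $(w,\xi)\in Q$, the connections $f_{w,\pi}^*A$ and $f_{0,\pi}^*A+\xi e^1$ have the same holonomy. So we can define
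$$\beta(w,\xi;\pi)=B(f_{w,\pi})-t_{\xi e^1}B(f_{0,\pi})\ \in\Tee .$$

\begin{lem}
\label{beta}
The map $\beta\colon Q\times\Pi\to\Tee$ is bilinear and $\beta(w,\xi;w)=-\half|\xi|^2$. The map $\beta'$ attached to $E_{a,b}\,x$ is given by
\begin{equation}
\label{betaprime}
\beta'(w,\xi+aw;\pi)=\beta(w,\xi;\pi)+b(w,\pi)-\ip{\xi,a\pi}-\half\ip{aw,a\pi}.
\end{equation}
\end{lem}
\begin{proof}
Consider the torus with fundamental group $Q\oplus\Pi$. It has two maps to $X$, namely $j_0(w,\xi,\pi)=\pi$ and $j_1(w,\xi,\pi)=w+\pi$, and it carries the one-form $\underline\xi(w,\xi,\pi)=\xi$. The B-fields $j_1^*B$ and $t_{\underline\xi}\,j_0^*B$ belong to the same flat connection. Their difference is an alternating form on $Q\oplus\Pi$, whose restriction to $Q\times\Pi$ is $\beta$. So $\beta$ is bilinear.

Let $B_0$ be the B-field pulled back from a point. The maps $f_{w,w}$ and $f_{0,w}$ factor through a circle with holonomy $\exp\xi$, and on a circle the B-field is unique. Therefore
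$$\beta(w,\xi;w)=t_{\xi(e^1+e^2)}B_0-t_{\xi e^1}t_{\xi e^2}B_0=-\half|\xi|^2 .$$
Finally, write $B_1=B(f_{0,\pi})$. The left side of (\ref{betaprime}) equals
$$\beta(w,\xi;\pi)+b(w,\pi)+t_{(aw)e^1+(a\pi)e^2}\,t_{\xi e^1}B_1-t_{(\xi+aw)e^1}\,t_{(a\pi)e^2}B_1 .$$
By (\ref{comp}), the last two terms contribute $-\half\ip{\xi,a\pi}-\half\ip{\xi+aw,a\pi}$.
\end{proof}

\begin{dfn}
Give $\Pi_\Ree\oplus\f s\oplus\Pi_\Ree^*$ the form in which $(w,\xi,p)$ has square $2p(w)+|\xi|^2$. The lattice of $x$ is
$$N(x)=\{(w,\xi,p)\ |\ (w,\xi)\in Q,\ \ p(\pi)\equiv\beta(w,\xi;\pi)\bmod\Zee\ \text{ for all }\pi\in\Pi\}.$$
\end{dfn}

\noindent By Lemma \ref{beta}, $N=N(x)$ is an even lattice of signature $(d+r,d)$. The sublattice $I=\Pi^*$ is primitive and isotropic, with
$$I^\perp/I=\Lambda_S,\qquad N/I^\perp=\Pi_0 .$$
The group $\m U$ acts on $N_\Ree$ by the formula of Narain, Sarmadi and Witten \cite{nsw}:
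\begin{equation}
\label{eichler}
E_{a,b}(w,\xi,p)=\big(w,\ \xi+aw,\ p+b(w,\cdot)-\ip{\xi,a\,\cdot}-\half\ip{aw,a\,\cdot}\big).
\end{equation}
This identifies $\m U$ with the unipotent radical of the stabilizer of $I_\Ree$. The group
$$\m J=(\SL(\Pi)\times N_G(S))\ltimes\m U$$
acts on the set of pairs $x$ for which $S$ is a maximal torus of $Z(\rho)$. It also acts on $N_\Ree$ by isometries. By (\ref{betaprime}) and naturality, $N(hx)=hN(x)$ for $h\in\m J$. We define
$$\Gamma=\text{the image in $O(N_\Ree)$ of the stabilizer of $x$ in $\m J$}.$$
It follows that $\Gamma\subset\Gamma_I$.

\subsection{Proof of Theorem \ref{th1}.}
By Lemma \ref{flat}, the points $[g,ux]$ with $g\in{\rm Met}$ and $u\in\m U$ form a component of $\m M^d_{G,\lambda}$, and there are finitely many components.

We first show that $\Gamma$ has finite index. For each $v\in\Hom(\Pi,\Lambda_S)$ we have $\rho_v=\rho$, so $E_{v,c}$ fixes $x$ for a suitable $c$. Also $E_{0,c}$ fixes $x$ for integral $c$. Hence $\Gamma\cap\m U$ is cocompact in $\m U$, and has finite index in the discrete group $\Gamma_I\cap\m U$. The quotient $\Gamma_I/(\Gamma_I\cap\m U)$ embeds in $\SL(\Pi)\times O(\Lambda_S)$, and $O(\Lambda_S)$ is finite. Suppose $m\in\SL(\Pi)$ preserves the component $C_\rho$. Then $(m,n)\rho=\rho_a$ for some $a$ and some $n\in G$. By conjugacy of maximal tori we can take $n\in N_G(S)$. Then $(m,n)x=E_{a,b}\,x$ for some $b$, so $m$ lies in the image of $\Gamma$. Such $m$ form a subgroup of finite index in $\SL(\Pi)$, which proves the claim.

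Let $\m D=O(d+r,d)/O(d+r)\times O(d)$ be the space of negative definite $d$-planes in $N_\Ree$. Such a plane meets $I^\perp_\Ree$ trivially, so it is the graph of a map $w\mapsto(\xi(w),p(w))$. By (\ref{eichler}), a unique $u\in\m U$ makes $\xi$ zero and $p$ symmetric. So every plane is uniquely of the form
$$u^{-1}D_g,\qquad D_g=\{(w,0,-g(w,\cdot))\},\qquad u\in\m U,\ g\in{\rm Met}.$$
Send $u^{-1}D_g$ to $[g,ux]$. This maps $\m D$ continuously onto the component.

Suppose that $(m,n)$ carries $(g,ux)$ to $(g',u'x)$. Then $S$ and $nSn^{-1}$ are maximal tori of the same centralizer. The identity component of that centralizer fixes B-fields, so we may assume $n\in N_G(S)$. Then $u'^{-1}(m,n)u$ fixes $x$ and carries $u^{-1}D_g$ to $u'^{-1}D_{g'}$. Conversely, suppose $h\in\m J$ fixes $x$ and carries $u^{-1}D_g$ to $u'^{-1}D_{g'}$. Then $u'hu^{-1}$ carries $D_g$ to $D_{g'}$, so it lies in $\SL(\Pi)\times N_G(S)$. It carries $(g,ux)$ to $(g',u'x)$.

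We obtain a continuous bijection from $\Gamma\backslash\m D$ to the component. It is proper, because $\Gamma\backslash\m D$ is proper over $\SL(\Pi)\backslash{\rm Met}$ by the second paragraph. Hence it is a homeomorphism. \qed

\medskip
The index can exceed one. If $G$ is a torus, then $N=U^d\oplus\Lambda_S$ and $\Gamma$ acts trivially on $I^\perp/I$, while $\Gamma_I$ contains $O(\Lambda_S)$.

\section{Moduli of Heterotic Data and the Characters}
\label{chars}
In the rest of the paper $d=2$, and $e_1,e_2$ is an oriented basis of $\Pi$. Every flat connection now admits B-fields.

\subsection{The Holomorphic Structure.}
A metric is given by its modulus $\tau$ and its volume. Put $t=\log({\rm volume})$, $a_i=a(e_i)$, and identify $b$ with $b(e_1,e_2)$. A choice of $x$, $S$ and the basis will be called a \emph{chart}. In it, the point $(g,E_{a,b}\,x)$ has the complex coordinates
$$\tau,\qquad z=a_2-\tau a_1\in\f s_\Cee,\qquad \varrho=b-\half\ip{a_1,z}+it\in\Cee .$$
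A point with coordinates $(\tau,z,\varrho)$ relative to $E_{v,c}\,x$ has, relative to $x$, the coordinates
\begin{equation}
\label{heis}
\big(\tau,\ \ z+v_2-\tau v_1,\ \ \varrho+\tfrac\tau2|v_1|^2-\ip{v_1,z}+c-\half\ip{v_1,v_2}\big).
\end{equation}
Passing to the oriented basis $\mathsf ce_2+\mathsf de_1$, $\mathsf ae_2+\mathsf be_1$ changes the coordinates to
\begin{equation}
\label{mod}
\left(\frac{\mathsf a\tau+\mathsf b}{\mathsf c\tau+\mathsf d},\ \ \frac{z}{\mathsf c\tau+\mathsf d},\ \ \varrho-\frac{\mathsf c\ip{z,z}}{2(\mathsf c\tau+\mathsf d)}\right).
\end{equation}
Both formulas follow by substitution. All changes of chart, and all elements of $\Gamma$, are composites of these maps and isometries of $\f s$. They are holomorphic and commute with translations of $\varrho$, and $\Gamma$ contains $\varrho\mapsto\varrho+1$. Hence $\m M^2_{G,\lambda}$ is a complex space with orbifold singularities, and forgetting $\varrho$ is a holomorphic Seifert $\Cee^*$-fibration over $\m M_{E,G}$. This is the first assertion of Theorem \ref{th2}.

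As in \cite{cl}, the volume has been used to fill out the whole of $\Cee^*$. Taking $t$ to be the volume itself gives the punctured disc bundle inside this fibration.

The space $\m S^k_\tau$ consists of the functions on $\m M_\tau=(\m X/G)\times\Ree$ that have the form $\e(k\varrho)\phi(z)$ in each chart, with $\phi$ holomorphic. It suffices to check this in one chart for each component. We restrict these functions to $t=0$ and regard them as $G$-invariant functions on $\m X$. The Chern--Simons circle of $k\lambda$ is the $k$-th power of that of $\lambda$, so $\m S^k_\tau$ is the space $\m S^1_\tau$ for the level $k\lambda$. We therefore work with $k=1$.

\subsection{Twisted Loop Groups.}
Fix a $G$-bundle $P$ over the circle. Let $\m G=\m G_P$, with identity component $\m G_0$, and let $\m G_A$ be the stabilizer of a connection $A$. A pair $(A,u)$ with $u\in\m G_A$ defines a flat connection on $X$, where $\rho(e_1)$ is the holonomy of $A$ and $\rho(e_2)=u(0)$. The $\m G$-orbits of such pairs are the classes of flat connections whose restriction to the first circle has bundle type $P$. The next statement is proved in the appendix.

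\begin{prop}
\label{ext}
The level defines a smooth central extension $\wh{\m G}$ of $\m G$ by $\Tee$, and for each connection $A$ a linear splitting $\sigma_A$ of its Lie algebra, such that:
\begin{enumerate}
\item for $u\in\m G_A$, the lifts $\wh u$ are the B-fields of $(A,u)$, compatibly with conjugation;
\item the family $\sigma_A$ is equivariant, and $\sigma_{A+\alpha}\,\xi=\sigma_A\xi-\int\ip{\alpha,\xi}$;
\item $E_{a,b}(A,\wh u)=\big(A+a_1,\ \exp(\sigma_Aa_2+b-\half\ip{a_1,a_2})\,\wh u\big)$.
\end{enumerate}
\end{prop}

\noindent Differentiating part 2 gives $[\sigma_A\xi,\sigma_A\xi']=\sigma_A[\xi,\xi']-\int\ip{\nabla_A\xi,\xi'}$. This is the Kac--Moody extension. Hats will denote preimages in $\wh{\m G}$.

Choose $A_0$ and a maximal torus $T\subset\m G_{A_0}$. Let $\f a=A_0+\f t$, and let $\m N\subset\m G$ be the stabilizer of this affine space. By Lemma \ref{flat} for $d=1$, every connection is equivalent to one in $\f a$, and $T$ is maximal in $\m G_A$ for all $A\in\f a$. Conjugacy of maximal tori then gives
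\begin{equation}
\label{conj}
A\in\f a,\ \ uA\in\f a\quad\Longrightarrow\quad u\in\m N\,\m G_A^0 .
\end{equation}
By part 2 of the proposition, a character $\nu$ of $\wh T$ that equals $\e$ on $\Tee$ can be identified with a point $\nu\in\f a$, through
$$\nu(\exp\sigma_A\xi)=\e(\ip{\nu-A,\xi}),\qquad A\in\f a,\ \xi\in\f t .$$
These points, the \emph{weights}, form an affine lattice $\m W$.

A \emph{mode} is a $T$-weight vector $\xi$ in the complexified Lie algebra of $\m G$ with $\nabla_A\xi=2\pi i\,\epsilon_\xi(A)\,\xi$. Its \emph{energy} $\epsilon_\xi$ is an affine function on $\f a$ whose differential is minus the $T$-weight of $\xi$. Together with the center, the modes span a sum of affine Kac--Moody algebras, possibly twisted, and a Heisenberg algebra, with their centers identified. We use three known facts.
\begin{enumerate}
\item[(F1)] The zero sets of the non-constant energies are walls that cut $\f a$ into alcoves. The group $W=(\m N\cap\m G_0)/T$ is generated by the reflections in the walls and acts simply transitively on the alcoves. A reflection lifts to $\m G_A^0$ for $A$ on its wall. If $\Omega\subset\m N$ is the stabilizer of a fixed open alcove $\f c$, then $\m G=\m G_0\Omega$ and $\m G_0\cap\Omega=T$.
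\item[(F2)] Let $\f n$ be the span of the modes with positive energy on $\f c$, and let $\m W_+=\m W\cap\overline{\f c}$. The irreducible unitary positive energy representations of $\wh{\m G}_0$ on which $\Tee$ acts by $\e$ are the completions of the integrable highest weight modules $L(\mu)$, $\mu\in\m W_+$. The module $L(\mu)$ is generated under $\f n$ by a vector $v_\mu$ of weight $\mu$ that is killed by $\overline{\f n}$.
\item[(F3)] The homology $H_*(\f n,L(\mu))$ is a sum of lines $C_{\mu,w}$, one for each $w\in W$. The line $C_{\mu,w}$ is represented by $wv_\mu\otimes\bigwedge\xi$. The product is over the modes $\xi\in\f n$ that have negative energy on $w\f c$, one for each wall separating $\f c$ from $w\f c$.
\end{enumerate}
For (F1) and (F2) see \cite[Parts III, IV]{fht}, which builds on \cite{ps} \cite{kac}. Fact (F3) is the theorem of Garland and Lepowsky \cite{gl}. The Heisenberg factor adds no homology, since its Fock module is free over its part of $\f n$.

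A positive energy representation $V$ of $\wh{\m G}$ restricts on $\wh{\m G}_0$ to $\bigoplus_\mu L(\mu)\otimes K_\mu$. By (F1), $V$ is equivalent to the datum of the representation $\bigoplus K_\mu$ of $\wh\Omega$. So the irreducible $V$ correspond to an $\Omega$-orbit in $\m W_+$ together with an irreducible representation of the compact group $\wh\Omega_\mu$ on which $\wh T$ acts by $\mu$. There are finitely many of them.

Let $\m F$ be the space of functions $c(\mu,\wh y)$, defined for $\mu\in\m W_+$ and $\wh y\in\wh\Omega_\mu$, that are invariant under conjugation by $\Omega$ and satisfy $c(\mu,\wh t\,\wh y)=\mu(\wh t)\,c(\mu,\wh y)$ for $\wh t\in\wh T$. By the character theory of compact groups,
\begin{equation}
\label{basisF}
\text{the functions }\ c_V(\mu,\wh y)=\Tr(\wh y\,|\,K_\mu),\ \text{ with $V$ irreducible, form a basis of }\m F .
\end{equation}

\begin{lem}
\label{normal}
Every pair $(A,u)$ with $u\in\m G_A$ is conjugate to a pair $(A',y)$ with $y\in\Omega$ and $A'\in\f a^y$. Such a $y$ also fixes a point $A\in\f c$. For the pair $(A,y)$ one has $S=(T^y)^0$ and $\f a^y=A+\f s$.
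\end{lem}
\begin{proof}
We may assume $A\in\f a$. Every element of the compact group $\m G_A$ is conjugate to one that normalizes $T$ and a Weyl chamber \cite{sieb}. That element preserves an alcove, which we move to $\f c$ by $W$. The resulting $y$ has finite order on $\f a$, so averaging gives a fixed point $A\in\f c$. At that point $\m G_A^0=T$.
\end{proof}

\subsection{The Characters.}
Let $b_2(\theta)=\theta^2-\theta+\frac16$. If the holonomy of $A$ has eigenvalues $\e(-\theta_j)$ on $\f g_\Cee$, with $0\leq\theta_j<1$, put
$$\kappa(A)=\tfrac14\sum_jb_2(\theta_j).$$
The $\theta_j$ are the energies that lie in $[0,1)$. The function $\kappa$ is gauge invariant. On each alcove $\f c'$ it agrees with a polynomial $\kappa_{\f c'}$ of degree at most two, whose Hessian is
$$\ip{\xi,\xi}_{\rm ad}=-\tfrac1{8\pi^2}\Tr({\rm ad}\,\xi)^2 .$$
Put $\ip{\cdot,\cdot}_+=\ip{\cdot,\cdot}+\ip{\cdot,\cdot}_{\rm ad}$. For $\mu\in\m W_+$, let $h_\mu(A)=\half|A-\mu|^2+{\rm const}$, with the constant chosen so that $h_\mu+\kappa_{\f c}$ has minimum zero on $\f a$. Thus
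\begin{equation}
\label{muplus}
h_\mu(A)+\kappa_{\f c}(A)=\half|A-\mu^+|_+^2
\end{equation}
for a point $\mu^+\in\f a$. Differentiating shows that $\mu\mapsto\mu^+$ is the restriction of an invertible affine map.

For $A\in\f a$ define the operator $H_A$ on $L(\mu)$ by
$$H_Av_\mu=h_\mu(A)v_\mu,\qquad [H_A,\sigma_A\xi]=\epsilon_\xi(A)\,\sigma_A\xi\quad\text{for all modes }\xi .$$
For simply connected $G$ and the trivial connection, this is the usual $L_0-c/24$. On a weight space $\nu$, the operator $H'=H_A-\half|A-\nu|^2$ does not depend on $A$, since this holds on $v_\mu$ and is preserved by the modes.

We check that $H_A$ is equivariant on a representation $V$. It commutes with the modes of energy zero, hence with $\wh{\m G}{}^0_A$. Taking $A$ on a wall, we see that $H'$ commutes with the lift of the reflection in that wall. It commutes with $\wh\Omega$ because (\ref{muplus}) is a canonical normalization. So $H'$ commutes with $\wh{\m N}$. By (\ref{conj}), $\wh uH_A\wh u^{-1}=H_{uA}$ whenever $A$ and $uA$ lie in $\f a$.

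\begin{dfn}
Let $q=\e(\tau)$ and $q^H=\e(\tau H)$. The character of an irreducible $V$ is
$$\chi_V(\tau;A,\wh u)=\Tr_V\big(\wh u\,q^{H_A}\big),\qquad A\in\f a,\ u\in\m G_A .$$
\end{dfn}

\noindent For $A\in\f c$, the trace of $|q|^{H_A}$ is at most
$$\sum_\mu(\dim K_\mu)\,|q|^{h_\mu(A)}\prod_{\xi\in\f n}\big(1-|q|^{\epsilon_\xi(A)}\big)^{-1},$$
with the product over a basis of modes. This is finite by (\ref{muplus}). The set of $A$ for which the trace is finite is $W$-stable, and it is convex by H\"older's inequality. So the trace converges, locally uniformly, on all of $\f a$.

By equivariance, $\chi_V$ is a $G$-invariant function on the part of $\m X$ of type $P$. We extend it by zero to the rest. In a chart $x=(A,\wh y)$ with $S\subset T$, part 3 of Proposition \ref{ext} and the formula for $H'$ give
\begin{equation}
\label{phiV}
\chi_V(\tau;E_{a,b}\,x)=\e\big(b-\half\ip{a_1,z}\big)\,\phi_V(\tau,z),\qquad
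\phi_V=\Tr_V\big(\wh y\,e^{\sigma_Az}q^{H_A}\big).
\end{equation}
The function $\phi_V$ is holomorphic. By Lemma \ref{normal}, such charts reach all components of type $P$. Hence $\chi_V\in\m S^1_\tau$.

\section{Proof of Theorem \ref{th2}}
\label{proof}
We show that the characters are independent by computing their numerators. A Fourier expansion then bounds the dimension of $\m S^1_\tau$, and a heat equation gives the modular invariance.

\subsection{The Numerator}
Let $y\in\Omega$ fix $A\in\f c$. For $z\in\f s_\Cee$ put
$$\Delta(\tau,z)=q^{\kappa(A)}\,\e(-d\kappa_A(z))\,\det\big(1-y\,e^zq^{\epsilon}\ \big|\ \f n\big),$$
where $q^\epsilon$ multiplies a mode $\xi$ by $q^{\epsilon_\xi(A)}$. This is a non-zero holomorphic function.

\begin{lem}
\label{numer}
The points $\mu^+$ lie in $\f c$. In the chart $(A,\wh y)$,
\begin{equation}
\label{num}
\Delta\,\phi_V=\sum_{p\in\f a^y}n_V(p)\ \e\big(\tfrac\tau2|p-A|^2_++\ip{p-A,z}_+\big).
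\end{equation}
The coefficients do not depend on $\tau$ and are supported on the points $w\mu^+$. If $y\mu=\mu$, then $n_V(\mu^+)=c_V(\mu,\wh y)$.
\end{lem}
\begin{proof}
When one crosses a wall on which an energy $\epsilon$ turns negative, the term $\half b_2(\epsilon)$ of $\kappa$ is replaced by $\half b_2(1+\epsilon)=\half b_2(\epsilon)+\epsilon$. Hence $\kappa_{w\f c}=\kappa_{\f c}+\sum\epsilon_\xi$, with the sum over the modes in (F3). Also $\kappa_{w\f c}=\kappa_{\f c}\circ w^{-1}$. So the energy of $C_{\mu,w}$, as a function of $A\in\f a$, is
\begin{equation}
\label{energy}
h_\mu(w^{-1}A)+\sum\epsilon_\xi(A)=\half|A-w\mu^+|_+^2-\kappa_{\f c}(A).
\end{equation}
The operator $\sigma_Az$ acts on this line by $2\pi i$ times minus the derivative of the energy along $z$.

Let $s$ be the reflection in a wall of $\f c$, with corresponding mode $\xi\in\f n$. Then $sv_\mu$ is a multiple of $\xi^jv_\mu$ for some $j\geq0$. Comparing (\ref{energy}) for $w=s$ and $w=1$ gives
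$$\half|A-s\mu^+|^2_+-\half|A-\mu^+|^2_+=(j+1)\,\epsilon_\xi(A).$$
The right side is not identically zero, so $s\mu^+\neq\mu^+$. Setting $A=\mu^+$ gives $\epsilon_\xi(\mu^+)>0$. Thus $\mu^+\in\f c$, and the points $w\mu^+$ are distinct for distinct pairs $(\mu,w)$.

Now take the alternating trace of $\wh y\,e^{\sigma_Az}q^{H_A}$ on the complex $\bigwedge\f n\otimes V$. It converges absolutely and equals $\det(1-ye^zq^\epsilon\,|\,\f n)\,\phi_V$. It also equals the alternating trace on the homology $\bigoplus C_{\mu,w}\otimes K_\mu$. The element $\wh y$ permutes these summands as $y$ permutes the points $w\mu^+$, so only the fixed points contribute. Formula (\ref{energy}) now gives (\ref{num}). The summand with $w=1$ is $K_\mu$, in degree zero.
\end{proof}

\subsection{The Characters Form a Basis}
Characters that belong to different $P$ have disjoint supports, so we fix $P$. Let $\m S^1_\tau(P)$ be the corresponding summand of $\m S^1_\tau$.

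Suppose that $\sum k_V\chi_V=0$ at some $\tau$. Let $\mu\in\m W_+$ and $y\in\Omega_\mu$, and apply Lemma \ref{numer} in a chart $(A,\wh y)$. Distinct points $p\in A+\f s$ give distinct exponentials in $z$. Comparing coefficients at $p=\mu^+$ gives $\sum k_Vc_V(\mu,\wh y)=0$. By (\ref{basisF}), all $k_V$ vanish. So the characters are independent, and it remains to embed $\m S^1_\tau(P)$ in $\m F$.

Let $\Phi\in\m S^1_\tau(P)$. For $y\in\Omega$, $A\in\f a^y$ and $\nu\in\m W$, consider the Fourier coefficient
$$\Phi_\nu(A,\wh y)=\int_T\Phi(A,\wh t\,\wh y)\,\nu(\wh t)^{-1}dt .$$
Conjugation by $\wh t_1\in\wh T$ multiplies $\wh t\,\wh y$ by $\wh t_1\,y(\wh t_1)^{-1}$. Since $\Phi$ is invariant, $\Phi_\nu=0$ unless $y\nu=\nu$.

Assume $y\nu=\nu$, and take $A\in\f c^y$. All the charts $(A,\wh t\,\wh y)$ have the same torus $S$. Averaging over them, and using part 3 of Proposition \ref{ext}, we get a holomorphic function $\phi_\nu$ with
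$$\e\big(\ip{\nu-A,a_2}-\half\ip{a_1,a_2}\big)\,\Phi_\nu(A+a_1,\wh y)=\e\big(-\half\ip{a_1,z}\big)\,\phi_\nu(z).$$
Setting $a_1=0$ shows that $\phi_\nu(z)=\e(\ip{\nu-A,z})\,\phi_\nu(0)$ for real $z$, hence for all $z$. Setting $a_2=0$ then shows that
$$\Phi_\nu(A',\wh y)=q^{|A'-\nu|^2/2}\,c_\Phi(\nu,\wh y)\quad\text{for all }A'\in\f a^y,\qquad c_\Phi(\nu,\wh y):=\Phi_\nu(\nu,\wh y).$$
By Lemma \ref{normal}, the numbers $c_\Phi(\nu,\wh y)$ determine $\Phi$. Invariance of $\Phi$ gives
\begin{equation}
\label{cinv}
c_\Phi(n\nu,\ n\wh yn^{-1})=c_\Phi(\nu,\wh y)\qquad\text{if }n\in\m N\text{ and }nyn^{-1}\in\Omega .
\end{equation}
In particular, the restriction of $c_\Phi$ to $\m W_+$ lies in $\m F$.

This restriction determines $c_\Phi$. Indeed, let $\nu$ be fixed by $y$, and join it by a segment to a point of $\f c^y$. The segment is fixed by $y$ and lies in no wall. Its points close to $\nu$, other than $\nu$, therefore lie in a $y$-stable alcove $\f c'$. Choose $n\in\m N$ with $n\f c'=\f c$. Then $n\nu\in\m W_+$ and $nyn^{-1}\in\Omega$, so (\ref{cinv}) applies.

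Hence $\dim\m S^1_\tau(P)\leq\dim\m F$. With (\ref{basisF}), this proves part 1.

\subsection{Modular Invariance}
In an arbitrary chart, decompose $\f g_\Cee$ into common eigenlines for $\rho(\Pi)$ and $S$. Exactly $r$ of them are trivial, because $S$ is maximal. On each of the others, let $\e(\theta_i)$ be the eigenvalue of $\rho(e_i)$ and let $\omega$ be the weight of $S$. With $\vartheta$ the odd Jacobi theta function, form the product over the non-trivial lines
$$D(\tau,z)=\eta(\tau)^{2r}\prod\ \e\big(\tfrac\tau2\theta_1^2-\theta_1\omega(z)\big)\,
\frac{\vartheta(\tau,\ \omega(z)+\theta_2-\tau\theta_1)}{\eta(\tau)} .$$
Up to a constant, it does not depend on the choice of the real numbers $\theta_i$. Take $\theta_1=-\epsilon$ with $0\leq\epsilon<1$, and put $\zeta=\e(\omega(z)+\theta_2)$. By the triple product formula, each factor is a constant multiple of
$$q^{b_2(\epsilon)/2}\,\e\big((\epsilon-\half)\,\omega(z)\big)\prod_{n\geq0}(1-\zeta q^{n+\epsilon})\prod_{n\geq1}(1-\zeta^{-1}q^{n-\epsilon}).$$
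In a chart $(A,\wh y)$ with $A\in\f c^y$, every mode of $\f n$ occurs twice in the full product. The modes of energy zero lie in $\f t_\Cee$ and contribute non-zero constants. So in such a chart $D$ is a non-zero constant multiple of $\Delta^2$.

A function $\phi$ that represents an element of $\m S^1_\tau$ changes with the chart by the factors read off from (\ref{heis}) and (\ref{mod}). We say that it transforms with weight $0$ and index $\ip{\cdot,\cdot}$. The quotient $\vartheta(\tau,u)/\eta(\tau)$ is invariant, up to roots of unity, under (\ref{mod}) with weight $0$ and the form $u^2$. Since $\sum\omega(z)^2=2\ip{z,z}_{\rm ad}$, the function $D$ transforms, up to constants, with weight $r$ and index $2\ip{\cdot,\cdot}_{\rm ad}$. So $D$ has a holomorphic square root in every chart, and $\sqrt D\,\phi$ transforms, up to constants, with weight $r/2$ and index $\ip{\cdot,\cdot}_+$.

It is classical that these transformations preserve the solutions of the heat equation
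\begin{equation}
\label{heat}
4\pi i\,\frac{\partial\psi}{\partial\tau}=\nabla^2\psi ,
\end{equation}
where $\nabla^2$ is the Laplacian in $z$ for $\ip{\cdot,\cdot}_+$; see \cite{kp} or \cite[Ch.~13]{kac}. Therefore the condition that $\sqrt D\,\phi$ solves (\ref{heat}) does not depend on the chart in a given component. By (\ref{num}), every character satisfies it on every component.

Let $\Phi$ be the transform of a character by an element of $\SL(2,\Zee)$. It satisfies the same condition. By part 1, $\Phi=\sum k_V(\tau)\chi_V$, where $V$ runs over the irreducibles of all the groups $\m G_P$. The $k_V$ are holomorphic, as one sees by evaluating at finitely many points. Equation (\ref{heat}) gives $\sum k_V'(\tau)\chi_V=0$, so the $k_V$ are constant. This proves part 2.

\subsection{Heterotic Fibration = Character Cone}
A component of $\m M_\tau$ is the quotient of the $(z,\varrho)$-space by the kernel of $\Gamma\to\SL(\Pi)$. The elements $E_{v,c}\in\Gamma$ with $v\in\Hom(\Pi,\Lambda_S)$ form a normal subgroup of finite index in this kernel. By (\ref{heis}), the quotient by this subgroup is the complement of the zero section in a line bundle over $\f s_\Cee/(\Lambda_S+\tau\Lambda_S)$. The dual bundle is ample, because $\ip{\cdot,\cdot}$ is positive definite. So this quotient is the affine cone over its ring of homogeneous functions, with the vertex removed. The same remains true after dividing by the residual finite group. By part 1, the ring is spanned by the constants and the characters. This proves part 3. \qed

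\section{Proof of Theorem \ref{th3}}
\label{heterotic}
A $G_1$-connection is the same as a double cover together with an $E_8$-connection on it. The standard level of $G_1$ is the one whose Chern--Simons theory is the level one $E_8$ theory of this cover. The standard level of $G_2$ is the one for which the cocharacter lattice is the unimodular lattice $D_{16}^+$.

For connected $G$ one has $\Omega/T=\pi_1G$. By Lemma \ref{normal}, the flat connections on a given bundle over a two-torus then form a connected set. So $G_2$ has two components. For $G_1$ there is one connected set for each of the four double covers of $X$, and $\SL(\Pi)$ permutes the three non-trivial ones transitively. So $G_1$ also has two components.

To prove $\Gamma=\Gamma_I$ we use three constraints on $\Gamma_I$, which follow from (\ref{eichler}).
\begin{enumerate}
\item[(i)] Its image in $\SL(\Pi)\times O(\Lambda_S)$ preserves $\Pi_0$.
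\item[(ii)] If it contains $E_{v,c}$, then $v(\Pi_0)\subset\Lambda_S$ and $v(\Pi)\subset\Lambda_S^*$.
\item[(iii)] If it contains $E_{0,c}$, then $c(\Pi_0,\Pi)\subset\Zee$.
\end{enumerate}
It suffices to show that $\Gamma$ realizes every element allowed by (i), every $v$ allowed by (ii) and every $c$ allowed by (iii). Note that $v$ is realized as soon as an element centralizing $S$ conjugates $\rho$ to $\rho_v$.

\subsection{The Trivial Bundles}
Take $\rho=1$ and the B-field pulled back from a point. Then $S$ is a maximal torus, $\Pi_0=\Pi$, and $\Lambda_S$ is $E_8^2$ or $D_{16}^+$. The two terms defining $\beta(w,\xi;\pi)$ are pulled back from the first circle, so $\beta=0$. Hence $N=U^2\oplus\Lambda_S\cong U^2\oplus E_8^2$. For both groups $N_G(S)/S=O(\Lambda_S)$, which settles (i). Conditions (ii) and (iii) allow only integral $v$ and $c$. So $\Gamma=\Gamma_I$. The level one character is the known function $\Theta_{\Lambda_S}/\eta^{16}$ \cite{kac}.

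\subsection{The Non-trivial $G_1$-Bundle}
Let $\rho(e_1)=1$ and let $\rho(e_2)=\varsigma$ be the exchange of the two factors. Then $S$ is a maximal torus of the diagonal $E_8$, and
$$\Lambda_S=E_8(2),\qquad\Lambda_S^*=\half\Lambda_S,\qquad\Pi_0=\Zee e_1+2\Zee e_2 .$$
The double cover carries the trivial $E_8$-connection. Let $B$ be induced by the B-field on the cover that is pulled back from a point. Computing on the cover as above gives $\beta=0$. So $N=\Pi_0\oplus\Pi^*\oplus\Lambda_S=U\oplus U(2)\oplus E_8(2)$.

An element of $\SL(\Pi)$ that preserves $\Pi_0$ fixes $\rho$, and the diagonal Weyl group is all of $O(\Lambda_S)$. This settles (i). Condition (ii) allows $v_1\in\Lambda_S$ and $v_2\in\half\Lambda_S$. Here $\exp v_2=(t,t)$ with $t^2=1$, and conjugation by $(t,1)$ sends $\varsigma$ to $(t,t)\varsigma$. So every such $v$ is realized. Condition (iii) allows only integral $c$. Hence $\Gamma=\Gamma_I$.

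For trivial $P$, the irreducible level one representations are the tensor square of the basic representation of $E_8$, with $\varsigma$ acting by plus or minus the exchange. The trace of the exchange composed with $h\otimes h$ is the trace of $h^2$. So (\ref{phiV}) gives $\Theta_{E_8}(2\tau,2z)/\eta(2\tau)^8$, up to a constant.

\subsection{The Non-trivial $G_2$-Bundle}
Identify $\Ree^{32}$ with $\mathbb H^8$, where $\mathbb H$ denotes the quaternions. Left multiplication by unit quaternions lifts to ${\rm Spin}(32)$. It sends $-1$ to a central element over $-{\rm id}$, and we take $G_2$ to be the quotient by that element. This gives ${\rm SO}(3)\subset G_2$. Let $\rho(e_1)$ and $\rho(e_2)$ be the classes of $i$ and $j$. Their lifts do not commute, so the bundle is non-trivial. The identity component of $Z(\rho)$ is the image of ${\rm Sp}(8)$.

A maximal torus of $G_2$ acts on the $k$-th quaternion by $h\mapsto\e(\theta_k)\,h\,\e(\varphi_k)$. The numbers $\theta_k\pm\varphi_k$ are orthonormal coordinates. In them, $D_{16}^+=D_{16}+\Zee\xi_0$ with $\xi_0=(\half,\dots,\half)$, and $\rho(e_1)=\exp(\xi_0/2)$. The element $\rho(e_2)$ acts by the involution $\iota(\theta,\varphi)=(-\theta,\varphi)$. Hence $\f s=\{\theta=0\}$, with the form $2\sum\varphi_k^2$, and
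$$\Lambda_S=\Zee^8\cup(\Zee+\half)^8\cong D_8^*(2),\qquad\Lambda_S^*=\half D_8 .$$

The group $O(\Lambda_S)$ consists of the signed permutations, so it is the Weyl group of ${\rm Sp}(8)$. The image of $\rho$ is a Klein four-group. All its automorphisms are induced by elements of ${\rm SO}(3)$, and these centralize $S$. So for each $m\in\SL(\Pi)$ the group $\Gamma$ contains an element $mE_{0,b}$. This settles (i). It also shows that $\Pi_0$ is $\SL(\Pi)$-stable. Since $2\Pi\subset\Pi_0\neq\Pi$, we get $\Pi_0=2\Pi$.

As $D_{16}^+$ is unimodular, every $v_2\in\Lambda_S^*$ has the form $\half(\ell+\iota\ell)$ with $\ell\in D_{16}^+$. Conjugation by $\exp(-\ell/2)$ fixes $S$ and $\rho(e_1)$, and it multiplies $\rho(e_2)$ by $\exp v_2$. Using the elements $mE_{0,b}$, we realize all $v\in\Hom(\Pi,\Lambda_S^*)$. This settles (ii). The commutator of $E_{v,c}$ and $E_{v',c'}$ is $E_{0,\ip{v\wedge v'}}$, and the form on $\Lambda_S^*$ takes the value $\half$. So $E_{0,1/2}\in\Gamma$, which settles (iii). Hence $\Gamma=\Gamma_I$. Since $E_{0,1/2}$ multiplies $\e(k\varrho)$ by $(-1)^k$, all functions of odd degree vanish on this component. For characters, this vanishing is an instance of an observation in \cite{wendt}.

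It remains to compute $N$. We have $Q=2\Pi\oplus\Lambda_S$. By (\ref{betaprime}), the values $\beta(0,\xi;\pi)$ and $\beta(2\pi,0;\pi)$ are unchanged by $E_{0,b}$. They are therefore $\SL(\Pi)$-invariant functions of $\pi$. The first is linear in $\pi$, so it vanishes. The second can be computed at $\pi=e_1$, on the first circle. Apply (\ref{betaprime}) there to the trivial connection, with $a=\xi_0/2$ and $(w,\xi)=(2,-\xi_0)$. The result is $\frac14|\xi_0|^2=1$, which is zero in $\Tee$. Thus $\beta(2\pi,0;\pi')$ is alternating, and a change of $B$ makes it vanish. So
$$N\cong U(2)^2\oplus D_8^*(2).$$

This lattice and $U\oplus U(2)\oplus E_8(2)$ are even, of signature $(10,2)$, with discriminant group $\Zee_2^{10}$ and integer-valued discriminant form. These invariants determine an indefinite $2$-elementary lattice \cite{nik}, so the two are isometric. Up to sign this is the period lattice of Enriques surfaces, which has exactly two orbits of primitive isotropic planes \cite{sterk}, \cite[Cor.~4]{allcock}. The lattice $U^2\oplus E_8^2$ also has exactly two \cite{cm}. Our four planes have distinct quotients $I^\perp/I$, so they represent all four orbits. \qed

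\begin{rem}
The representation of $\SL(2,\Zee)$ in Theorem \ref{th2} is non-trivial even on the trivial bundle. The group $\SL(\Pi)$ fixes the pair $x$ used there, while $\tau\mapsto\tau+1$ multiplies $\Theta_\Lambda/\eta^{16}$ by $\e(1/3)$. The automorphy factors listed in \cite[\S5]{cl} agree with (\ref{heis}) and (\ref{mod}), and do describe the heterotic fibration. The character itself transforms by those factors times a character of $\SL(2,\Zee)$ of order three, which is omitted there.
\end{rem}

\section{Appendix: The Central Extension}
Here we prove Proposition \ref{ext}. The construction is the transgression of the level to the loop group; compare \cite{bm}.

Let $Z$ be a compact oriented manifold. A homomorphism $\pi_1Z\to\m G$ defines a $G$-bundle on $S^1\times Z$ with a flat partial connection along $Z$. Call a connection \emph{adapted} if it extends this partial connection. Adapted connections form an affine space. A family of them is an adapted connection for the product of $Z$ with the parameter space. The curvature of an adapted connection is divisible by $e^1$, so $\ip{F\wedge F}=0$.

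Take $Z$ to be a circle with monodromy $u$. By (\ref{stokes}), transport between adapted connections does not depend on the path. It identifies all their Chern--Simons circles with a single torsor $\wh{\m G}_u$. When $Z$ is a surface, (\ref{stokes}) shows that $\cs(S^1\times Z)$ does not depend on the adapted connection. The pair of pants therefore defines a product
$$\wh{\m G}_u\times\wh{\m G}_{u'}\to\wh{\m G}_{uu'},$$
and the disc defines a unit. The gluing law gives associativity. The half twist of the pair of pants shows that conjugation by $u'$ is the map induced by $u'$ on the Chern--Simons circles. If $uA=A$, the flat connection $(A,u)$ is adapted. This proves part 1.

Fix a connection $A$ on $P$. To each $u$ assign the adapted connection $A_u$ that interpolates between $A$ and its gauge transform, using a fixed cutoff function. These connections make $\wh{\m G}\to\m G$ a smooth circle bundle with a connection, and the product is smooth. Let $\sigma_A$ be the horizontal lift at the unit. It is equivariant by naturality.

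Consider the two-parameter family $(A+s\alpha)_{\exp t\xi}$. Transport in $s$ is the identity of $\wh{\m G}$. Transport in $t$ is the connection defined by $A+s\alpha$. At $t=0$ the two tangent vectors are $\alpha e^1$ and $\xi e^2$ plus a multiple of $e^1$. The curvature formula, with the sign fixed by (\ref{comp}), gives $\sigma_{A+\alpha}\,\xi=\sigma_A\xi-\int\ip{\alpha,\xi}$. This proves part 2.

Finally let $uA=A$ and $a_1,a_2\in\f s$. The map $t_{a_1e^1}$ is transport through adapted connections, so it is the identity of $\wh{\m G}_u$. The pairs of pants with monodromies in $S$ and $Su$, and with the constant connection $A$, form a family of flat connections. By (\ref{stokes}), the product commutes with transport along this family. Hence $t\mapsto t_{ta_2e^2}(1)$ is the one-parameter subgroup generated by $\sigma_Aa_2$, and $t_{a_2e^2}$ is multiplication by $\exp\sigma_Aa_2$. By (\ref{comp}),
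$$t_a=t_{a_1e^1}\,t_{a_2e^2}-\half\ip{a_1,a_2},$$
which proves part 3. \qed

\begin{thebibliography}{99}

\bibitem{allcock} D. Allcock, \emph{The period lattice for Enriques surfaces}, Math. Ann. 317 (2000); arXiv:math/9905166.

\bibitem{bcmnp} D. Berwick-Evans, E. Cliff, L. Murray, A. Nakade and E. Phillips, \emph{Flat principal 2-group bundles and flat string structures}, arXiv:2110.07571.

\bibitem{bt} D. Berwick-Evans and A. Tripathy, \emph{A de Rham model for complex analytic equivariant elliptic cohomology}, arXiv:1908.02868.

\bibitem{triples} J. de Boer, R. Dijkgraaf, K. Hori, A. Keurentjes, J. Morgan, D. Morrison and S. Sethi, \emph{Triples, fluxes, and strings}, arXiv:hep-th/0103170.

\bibitem{bfm} A. Borel, R. Friedman and J. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002).

\bibitem{bm} J.-L. Brylinski and D. McLaughlin, \emph{The geometry of degree-four characteristic classes and of line bundles on loop spaces I}, Duke Math. J. 75 (1994).

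\bibitem{cl} A. Clingher, \emph{Heterotic string data and theta functions}, arXiv:math/0110320.

\bibitem{cm} A. Clingher and J. Morgan, \emph{Mathematics underlying the F-theory/heterotic string duality in eight dimensions}, Comm. Math. Phys. 254 (2005); arXiv:math/0308106.

\bibitem{dh} G. Dai and F. Han, \emph{Elliptic Chern characters and elliptic Atiyah--Witten formula}, arXiv:2601.18126.

\bibitem{dlm} C. Dong, H. Li and G. Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized moonshine}, Comm. Math. Phys. 214 (2000).

\bibitem{ek} P. Etingof and A. Kirillov, Jr., \emph{On the affine analogue of Jack and Macdonald polynomials}, Duke Math. J. 78 (1995).

\bibitem{freed1} D. Freed, \emph{Dirac charge quantization and generalized differential cohomology}, Surveys in Differential Geometry VII, International Press, 2000.

\bibitem{freed2} D. Freed, \emph{Classical Chern--Simons theory, Part 2}, Houston J. Math. 28 (2002).

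\bibitem{fht} D. Freed, M. Hopkins and C. Teleman, \emph{Loop groups and twisted $K$-theory III}, Ann. of Math. 174 (2011); arXiv:math/0312155.

\bibitem{fq} D. Freed and F. Quinn, \emph{Chern--Simons theory with finite gauge group}, Comm. Math. Phys. 156 (1993).

\bibitem{fss} J. Fuchs, A. N. Schellekens and C. Schweigert, \emph{From Dynkin diagram symmetries to fixed point structures}, Comm. Math. Phys. 180 (1996).

\bibitem{gl} H. Garland and J. Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. 34 (1976).

\bibitem{kac} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd edition, Cambridge University Press, 1990.

\bibitem{kp} V. Kac and D. Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. 53 (1984).

\bibitem{lsmt} W. Lerche, C. Schweigert, R. Minasian and S. Theisen, \emph{A note on the geometry of CHL heterotic strings}, arXiv:hep-th/9711104.

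\bibitem{loo} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. 38 (1976).

\bibitem{mikh} A. Mikhailov, \emph{Momentum lattice for CHL string}, Nucl. Phys. B 534 (1998).

\bibitem{nsw} K. S. Narain, M. H. Sarmadi and E. Witten, \emph{A note on toroidal compactification of heterotic string theory}, Nucl. Phys. B 279 (1987).

\bibitem{nik} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem{ps} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem{rezk} C. Rezk, \emph{Looijenga line bundles in complex analytic elliptic cohomology}, arXiv:1608.03548.

\bibitem{sieb} J. de Siebenthal, \emph{Sur les groupes de Lie compacts non connexes}, Comment. Math. Helv. 31 (1956).

\bibitem{sterk} H. Sterk, \emph{Compactifications of the period space of Enriques surfaces I}, Math. Z. 207 (1991).

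\bibitem{wendt} R. Wendt, \emph{A character formula for representations of loop groups based on non-simply connected Lie groups}, arXiv:math/0211122.

\bibitem{witten} E. Witten, \emph{Toroidal compactification without vector structure}, J. High Energy Phys. 02 (1998), 006.

\end{thebibliography}

\end{document}
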